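\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\theoremstyle{definition}
\newtheorem{madef}[theo]{Definition}
\newtheorem{madeflemma}[theo]{Definition/Lemma}
\newtheorem{rmq}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\renewcommand{\L}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\MD}{\mathcal{MD}}
\newcommand{\Prof}{\mathcal{P}}
\newcommand{\zero}{\hat{0}}
\newcommand{\un}{\hat{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\OS}{\mathrm{OS}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
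\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}

\title{An explicit homotopy for the complex of modular diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article we give a short proof of Coron's theorem that the cdga of modular diagrams of a supersolvable matroid is a model of its Orlik--Solomon algebra. We encode a modular diagram by a function on a Boolean lattice, subject to two axioms. In this encoding every modular coatom yields a chain homotopy given by a one-line formula, and the theorem follows by induction. The proof needs no generalized parallel connections, modular cuts or spectral sequences.
\end{abstract}

\section{Introduction}

The cohomology ring of the space of configurations of $n$ points in the plane was computed by Arnold \cite{Arnold}, and Orlik and Solomon \cite{OS} extended his presentation to the complement of any complex hyperplane arrangement. The resulting algebra $\OS(\L)$ depends only on the intersection lattice $\L$, and makes sense for every geometric lattice, that is, for every simple matroid. In his work on the formality of the little disks operad, Kontsevich \cite{Kontsevich} resolved Arnold's algebra by a commutative differential graded algebra (cdga) of graphs with $n$ external vertices and any number of internal ones, whose differential contracts edges. Coron \cite{Coron} found a matroidal counterpart $\MD(\L)$ of this cdga. It is spanned by modular diagrams, which are words in the atoms of a geometric lattice containing $\L$ as a modular flat. The main theorem of \cite{Coron} states that the natural morphism $\I_{\L}:\MD(\L)\rightarrow\OS(\L)$ is a quasi-isomorphism whenever $\L$ is supersolvable. Our goal is to give a simpler proof of that theorem.

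Coron's proof, the only one we know of, adapts the argument of Lambrechts and Voli\'c for graphs \cite[Theorem 8.1]{LV}, which Khoroshkin and Lyskov \cite{KL} also follow for a graph complex attached to chordal graphs. It first reduces to one component of a grading of $\MD(\L)$ by flats. Given a modular coatom, it then builds a ``symmetric extension'' by taking a generalized parallel connection and adding a point along a modular cut, and proves that this extension is modular. Finally it characterizes the diagrams which arise in this way, matches them with the remaining ones in a quotient complex, and concludes by a spectral sequence and a dimension count.

After recalling the definitions in Section \ref{secMD}, we show in Section \ref{secprof} that the ambient lattice of a diagram can be forgotten. For each set $S$ of letters it is enough to record a pair $\Phi(S)\in\N\times\L$: the rank that $S$ adds to $\L$, and the flat in which the join of $S$ meets $\L$. We call $\Phi$ the profile of the diagram. Profiles are characterized by two short axioms, so a new diagram can be produced simply by writing down a function. In Section \ref{sechom} we attach to a modular coatom $G$ the operator $h$ which adds one letter $c$ by the rule
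\[
h\Phi(S)=\sigma_G(\Phi(S)),\qquad h\Phi(S\cup\{c\})=\Phi(S)+1,
\]
where $\sigma_G$ takes the meet with $G$ and transfers the lost rank to the first coordinate. A direct computation shows that $\Id-\dd h-h\dd$ sends any diagram to a combination of diagrams over $G$, each multiplied by at most one atom outside $G$. Going down a modular chain, every cocycle is thus rewritten in terms of monomials without broken circuits, and this proves the theorem. From \cite{Coron} we use only definitions. The outside inputs are the rank axioms for matroids, the modular law, and the no-broken-circuit basis of $\OS(\L)$.

Several ideas are inherited. The induction along a modular chain comes from \cite{LV,Coron}, and $h\Phi$ is, up to the position of the new letter, the profile of Coron's symmetric extension. Our contribution is to construct it by a formula and to observe that it is a homotopy for the full differential, so that its image never has to be described. On the matroid formed by the letters alone, $h$ adds a coloop, which is how Bruce, Bucciarelli and Zacovic \cite{BBZ} prove that the contraction complex of all matroids is acyclic. The rank formula behind profiles belongs to Brylawski's theory of modular flats \cite{Brylawski}, and has the same shape as the one in the lift construction of Walsh \cite{Walsh} and Bernstein and Walsh \cite{BW}.

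\section{The cdga of modular diagrams}\label{secMD}

In this section we recall what is needed to state the theorem, following \cite[Section 4]{Coron}. We refer to \cite{Oxley} for matroids and geometric lattices. Vector spaces are over $\Q$, and $\L$ is a fixed finite geometric lattice which is non-trivial, meaning that $\zero\neq\un$. Its set of atoms is denoted by $\At(\L)$. An \textit{embedding} of non-trivial geometric lattices is an injective map preserving joins and sending atoms to atoms. Such a map preserves $\zero$ and covering relations, hence ranks.

\begin{madef}[Modular element, supersolvable lattice \cite{Stanley71,Stanley72}]
An element $F$ of a geometric lattice is \textit{modular} if $\rk(Y\wedge F)+\rk(Y\vee F)=\rk Y+\rk F$ for all $Y$. The lattice is \textit{supersolvable} if some maximal chain consists of modular elements.
\end{madef}

A modular element $F$ satisfies the modular law (see \cite{Stanley71} and \cite[Section 3]{Brylawski}):
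\begin{equation}\label{eqmod}
(Y\vee X)\wedge F=(Y\wedge F)\vee X\qquad\text{for all $Y$ and all $X\leq F$.}
\end{equation}

\begin{madef}[Orlik--Solomon algebra]
The algebra $\OS(\L)$ is the quotient of the exterior algebra on generators $e_a$ of degree $1$, for $a\in\At(\L)$, by the relations $\sum_i(-1)^{i-1}e_{a_1}\cdots\widehat{e_{a_i}}\cdots e_{a_k}=0$ for all circuits $\{a_1,\ldots,a_k\}$.
\end{madef}

Given a total order on $\At(\L)$, a \textit{broken circuit} is a circuit with its least element removed.

\begin{theo}[{\cite[Section 7.10]{Bjorner}}]\label{theonbc}
The monomials $\prod_{a\in B}e_a$, where $B\subset\At(\L)$ contains no broken circuit, form a basis of $\OS(\L)$.
\end{theo}

Words will be indexed by finite totally ordered sets $J$, which we identify with $\{1,\ldots,m\}$ through their order. For $S\subset J$ and $j\notin S$ we abbreviate $S\cup\{j\}$ to $Sj$, and we omit the braces around small sets.

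\begin{madef}[Modular diagrams]\label{defMD}
A \textit{modular diagram} is a triple $\Gamma=(\E,\imath,(H_j)_{j\in J})$. Here $\E$ is a geometric lattice, $\imath$ is an embedding of $\L$ onto an interval $[\zero,F]$ with $F$ modular in $\E$, and the \textit{letters} $H_j$ are atoms of $\E$ or $\zero$. We identify $\L$ with $[\zero,F]$ and put $H_S\coloneqq\bigvee_{j\in S}H_j$. The degree of $\Gamma$ is $|J|-2(\rk H_J-\rk(H_J\wedge F))$, and $\Gamma$ is \textit{spanning} if $H_J\vee F=\un$. The space $\MD(\L)$ is spanned by the modular diagrams, subject to the following relations.
\begin{enumerate}[label={\arabic*)}]
\item\label{rel1} Exchanging two letters changes the sign of $\Gamma$.
\item\label{rel2} Pushing $\imath$ and the letters forward along an embedding $\E\hookrightarrow\E'$ with $\rk\E=\rk\E'$ does not change $\Gamma$, provided the result is a modular diagram.
\item\label{rel3} $\Gamma=0$ if $\Gamma$ is not spanning.
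\item\label{rel4} $\Gamma=0$ if $\E=\E_1\times\E_2$ with non-trivial factors and $F\in\E_1\times\{\zero\}$, or if some letter is $\zero$.
\item\label{rel5} $\Gamma=0$ if there is a modular element $F'\geq F$ such that exactly two letters are not below $F'$.
\end{enumerate}
\end{madef}

The letter $\zero$ is not allowed in \cite{Coron}. Allowing it and then killing it does not change the space, and it lets us contract a repeated letter.

An index $j$ is a \textit{bridge} if $H_j\nleq H_{J\setminus j}\vee F$. It is \textit{contractible} if it is not a bridge and $H_j\nleq F$. In that case $\Gamma/j\coloneqq([H_j,\un],H_j\vee\imath,(H_j\vee H_k)_{k\neq j})$ is again a modular diagram (see \cite[Corollary 3.9]{Brylawski}), which is spanning if and only if $\Gamma$ is. The differential is
\[
\dd\Gamma\coloneqq\sum_{j\text{ contractible}}(-1)^{j-1}\,\Gamma/j.
\]
A diagram with $\E=\L$ and $\imath=\Id$ is just a word $a_1\cdots a_m$ in $\At(\L)$, and is a cocycle. The morphism $\I_{\L}:\MD(\L)\rightarrow(\OS(\L),0)$ sends this word to $e_{a_1}\cdots e_{a_m}$ and kills the diagrams with $F\neq\un$.

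The product of $\MD(\L)$ glues the ambient lattices along $\L$ and concatenates the words, so that $\I_{\L}$ is multiplicative. We will only multiply by atoms: for $a\in\At(\L)$, the diagram $a\bullet\Gamma$ is obtained by inserting $a$ as first letter. This operation respects each of the five relations, and we have
\begin{equation}\label{eqleibniz}
\dd(a\bullet\Gamma)=-a\bullet\dd\Gamma,\qquad \I_{\L}(a\bullet\Gamma)=e_a\,\I_{\L}(\Gamma).
\end{equation}
The remaining two sections prove the following result.

\begin{theo}[Coron \cite{Coron}]\label{theoqiso}
For every supersolvable geometric lattice $\L$, the morphism $\I_{\L}:\MD(\L)\rightarrow\OS(\L)$ is a quasi-isomorphism.
\end{theo}

\section{The profiles}\label{secprof}

In this section we describe $\MD(\L)$ without mentioning any lattice other than $\L$. For a geometric lattice $\E$, we give $\N\times\E$ the product order and the rank $\rk(n,Y)\coloneqq n+\rk Y$. For $u=(n,Y)$ we write
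\[
u+k\coloneqq(n+k,Y),\qquad u\vee X\coloneqq(n,Y\vee X).
\]
The elements covering $u$ are $u+1$ and the $u\vee a$ for atoms $a\nleq Y$. Note also that $u$ is determined by the function $X\mapsto\rk(u\vee X)$, since $Y$ is the largest element at which this function is minimal.

The next map will be used twice, first to encode diagrams and then to define the homotopy.

\begin{madeflemma}[Projection]\label{lemmasigma}
For a modular element $F$ of $\E$, define $\sigma_F:\N\times\E\rightarrow\N\times[\zero,F]$ by
\[
\sigma_F(n,Y)\coloneqq\bigl(n+\rk(Y\vee F)-\rk F,\;Y\wedge F\bigr).
\]
\begin{enumerate}[label={(\alph*)}]
\item The map $\sigma_F$ preserves order and rank. It commutes with $u\mapsto u+1$, and with $u\mapsto u\vee X$ for all $X\leq F$.
\item If $u\leq v$ and $\sigma_F(v)=\sigma_F(u)\vee X$, then $X\leq F$ and $v=u\vee X$.
\end{enumerate}
\end{madeflemma}

\begin{proof}
In (a), preservation of rank is the definition of modularity, the last claim is \eqref{eqmod}, and the others are clear. In (b), $X$ lies below the second coordinate of $\sigma_F(v)$, so $X\leq F$ and $u\vee X\leq v$. By (a) these two elements have the same image, hence the same rank, and so they are equal.
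\end{proof}

\begin{madef}[Profile]
A \textit{profile} on $J$ is a map $\Phi=(q,\phi):2^J\rightarrow\N\times\L$ with $\Phi(\emptyset)=(0,\zero)$, such that for all $S\subset T\subset J$, $j\in J\setminus T$ and $X\in\L$:
\begin{enumerate}[label={(P\arabic*)}]
\item\label{P1} $\Phi(Sj)$ covers or equals $\Phi(S)$;
\item\label{P2} if $\Phi(Sj)=\Phi(S)\vee X$, then $\Phi(Tj)=\Phi(T)\vee X$.
\end{enumerate}
A non-empty set $K\subset J$ \textit{splits} $\Phi$ if there is a function $\kappa:2^K\rightarrow\N$ with $\Phi(S)=\Phi(S\setminus K)+\kappa(S\cap K)$ for all $S$. We denote by $\Prof(\L)$ the vector space spanned by the profiles, subject to $\Phi\circ\tau=\sgn(\tau)\Phi$ for permutations $\tau$ of $J$, and to $\Phi=0$ for split $\Phi$.
\end{madef}

\begin{madeflemma}[Profile of a diagram]
For every modular diagram $\Gamma$, the map $\Phi_\Gamma(S)\coloneqq\sigma_F(0,H_S)$ is a profile. It is characterized by
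\begin{equation}\label{eqrank}
\rk(\Phi_\Gamma(S)\vee X)=\rk(H_S\vee X)\qquad\text{for all $S\subset J$ and $X\in\L$.}
\end{equation}
\end{madeflemma}

\begin{proof}
Axiom \ref{P1} and equation \eqref{eqrank} follow from Lemma \ref{lemmasigma}(a). By Lemma \ref{lemmasigma}(b), the hypothesis of \ref{P2} gives $H_{Sj}=H_S\vee X$. Then $H_{Tj}=H_T\vee X$, and we apply $\sigma_F$.
\end{proof}

\begin{ex}\label{extrident}
A word $a_1\cdots a_m$ in $\At(\L)$ has profile $S\mapsto(0,\bigvee_{j\in S}a_j)$. Next let $\L\subset\E$ be the lattices of the complete graphs on $\{1,2,3\}$ and $\{1,2,3,4\}$, with edges $a_{jk}$. The ``trident'' $a_{14}a_{24}a_{34}$ has profile $\Phi(j)=(1,\zero)$, $\Phi(jk)=(1,a_{jk})$, $\Phi(123)=(1,\un)$.
\end{ex}

\begin{lemma}\label{lemmareal}
Every profile $\Phi$ is the profile of a spanning diagram $\Gamma_\Phi$, and relation \ref{rel2} identifies $\Gamma_\Phi$ with every other spanning diagram having this profile.
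\end{lemma}

\begin{proof}
Put $A=\At(\L)$, and for $B\subset A$ and $S\subset J$ set
\[
r(B\sqcup S)\coloneqq\rk\bigl(\Phi(S)\vee{\textstyle\bigvee}B\bigr).
\]
We have $r(\emptyset)=0$, and by \ref{P1} adding an element increases $r$ by $0$ or $1$. Put $Z=\phi(S)\vee\bigvee B$. Adding $a\in A$ to $B\sqcup S$ leaves $r$ unchanged exactly when $a\leq Z$. Adding $j\in J$ does so exactly when $\Phi(Sj)=\Phi(S)\vee X$ for some $X\leq Z$. Both conditions persist when $B$ and $S$ grow, the second one by \ref{P2}. Hence $r$ is the rank function of a matroid on $A\sqcup J$. Its restriction to $A$ is the matroid of $\L$, so $\L$ embeds in its lattice of flats $\E_\Phi$.

Let $F$ be the closure of $A$ and let $U=B\sqcup S$ be any flat. All atoms below $\phi(S)$ belong to $B$, so $r(U)=q(S)+r(B)$. We also have $r(U\cup F)=q(S)+r(F)$, whence
\[
r(U)+r(F)=r(U\cup F)+r(B).
\]
Since $B\subset U\cap F$, this equality and submodularity show that $F$ is modular. For $U\subset F$ it says that $U$ is the closure of $B$, so the image of $\L$ is all of $[\zero,F]$. Taking the closures of the elements of $J$ as letters, we obtain a spanning diagram $\Gamma_\Phi$, whose profile is $\Phi$ by \eqref{eqrank}.

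If $\Gamma$ is any spanning diagram with profile $\Phi$, then $r(B\sqcup S)=\rk(H_S\vee\bigvee B)$ by \eqref{eqrank}. Thus $B\sqcup S\mapsto H_S\vee\bigvee B$ is an embedding $\E_\Phi\hookrightarrow\E$ of lattices of the same rank, and it carries $\Gamma_\Phi$ to $\Gamma$.
\end{proof}

\begin{prop}\label{propprof}
Sending a spanning diagram to its profile, and the other diagrams to zero, defines an isomorphism $\MD(\L)\simeq\Prof(\L)$.
\end{prop}

\begin{proof}
Relations \ref{rel1} and \ref{rel3} are clearly respected, and so is relation \ref{rel2} by \eqref{eqrank}. Let $\Gamma$ be spanning, with profile $\Phi$. In relation \ref{rel4}, $\Phi$ is split by the indices of the letters which are atoms of $\E_2$ (there is one since $\Gamma$ is spanning), or by the index of a letter $\zero$. In relation \ref{rel5}, let $j,k$ be the indices of the two letters. For $S\subset J\setminus jk$ we have $H_S\vee F\leq F'$, so adding $j$ or $k$ to $S$ increases $q$, and $\Phi(Sj)=\Phi(S)+1=\Phi(Sk)$. The transposition of $j$ and $k$ therefore fixes $\Phi$, which gives $\Phi=-\Phi=0$.

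Conversely, $\Phi\mapsto\Gamma_\Phi$ respects the sign rule by Lemma \ref{lemmareal} and relation \ref{rel1}. If $K$ splits $\Phi$, then $K$ is a direct summand of the matroid $r$, and $\Gamma_\Phi=0$ by the first or the second case of relation \ref{rel4}, according as $r(K)>0$ or $r(K)=0$. The two maps are mutually inverse by Lemma \ref{lemmareal}.
\end{proof}

From now on we identify the two spaces. By \eqref{eqrank}, the notions of Section \ref{secMD} read as follows. The degree of $\Phi$ is $|J|-2q(J)$. An index $j$ is a bridge if $q(J\setminus j)<q(J)$. In that case \ref{P1} and \ref{P2} force $\Phi(Sj)=\Phi(S)+1$ for all $S\subset J\setminus j$, so \textit{a profile with a bridge is split}. An index $j$ which is not a bridge is contractible if and only if $q(j)=1$. Writing $c$ for the new first index of $a\bullet\Phi$, we have
\begin{equation}\label{eqops}
(\Phi/j)(S)=\Phi(Sj)-1,\qquad (a\bullet\Phi)(S)=\Phi(S),\qquad (a\bullet\Phi)(Sc)=\Phi(S)\vee a.
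\end{equation}
Finally $\I_{\L}(\Phi)=\prod_{j\in J}e_{\phi(j)}$, with the convention $e_{\zero}=0$.

\begin{rmq}
The statement of Theorem \ref{theoqiso} presupposes that $\dd$ is a well-defined differential and that $\I_{\L}$ is a chain map. For completeness, here is a verification, whose last step is the computation made in \cite{Coron}.

Both maps respect the sign rule. If $K$ splits $\Phi$, then $\phi(k)=\zero$ for $k\in K$, so $\I_{\L}(\Phi)=0$. If moreover $j$ is contractible, then $K\neq\{j\}$ as $j$ is not a bridge, and $K\setminus j$ splits $\Phi/j$. So both maps are well defined. The terms of $\dd^2\Phi$ are indexed by the ordered pairs $(j,k)$ of non-bridges with $q(jk)=2$, and $(j,k)$ cancels $(k,j)$.

To show $\I_{\L}(\dd\Phi)=0$, we may assume by \eqref{eqleibniz} that $q(j)=1$ for all $j$, and also that there is no bridge and no repeated letter. Every term vanishes unless $q(J)=1$. In that case $|J|\geq2$, each $\phi(jk)$ is an atom, and with $e_{jk}=e_{\phi(jk)}$ we get
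\[
\I_{\L}(\dd\Phi)=R(J)\coloneqq\sum_{j\in J}(-1)^{j-1}\prod_{k\in J\setminus j}e_{jk}.
\]
For $j\geq3$ the flat $\phi(12j)$ has rank at most $2$, so $e_{1j}e_{2j}=e_{12}(e_{2j}-e_{1j})$. This gives $R(J)=e_{12}\bigl(R(J\setminus2)-R(J\setminus1)\bigr)$. Since $R=1$ on singletons, $R(J)=0$ for $|J|\geq2$ by induction.
\end{rmq}

\section{The homotopy}\label{sechom}

To motivate the construction, let us look at graphs. Turn the last external vertex of a graph into an internal one, and join it by a new edge $c$ to a new external vertex which takes its place. Contracting $c$ restores the graph, and the contractions which were already available commute with this operation. The only other terms of the differential come from the edges which joined the last external vertex to another external vertex. Profiles allow us to make the same computation for any matroid.

For $X\in\L$, let $\MD_{\leq X}\subset\MD(\L)$ be spanned by the profiles with $\phi(J)\leq X$. The flat $\phi(J)$ is unchanged by permutations and by contractions, so $\MD_{\leq X}$ is a subcomplex, presented by these profiles and the relations among them.

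Fix a modular element $G\in\L$ and an element $G'$ covering $G$. Write $\sigma=\sigma_G$, and let $D$ be the set of atoms below $G'$ and not below $G$. Consider $u=(n,Y)$ with $Y\leq G'$. If $Y\leq G$ then $\sigma(u)=u$. Otherwise $Y\vee G=G'$, so $\sigma(u)=(n+1,Y\wedge G)$ and $Y$ covers $Y\wedge G$. In both cases $u+1$ covers $\sigma(u)$, and
\begin{equation}\label{eqkey}
u+1=\sigma(u)\vee X\quad\Longleftrightarrow\quad X\leq Y\text{ and }X\nleq G.
\end{equation}

\begin{madeflemma}[Cone]\label{lemmacone}
Let $\Phi$ be a profile on $J$ with $\phi(J)\leq G'$, and let $c$ be a new index, placed first. The formulas
\[
h\Phi(S)\coloneqq\sigma\Phi(S),\qquad h\Phi(Sc)\coloneqq\Phi(S)+1\qquad(S\subset J)
\]
define a profile $h\Phi$, and $h$ is a linear endomorphism of $\MD_{\leq G'}$ of degree $-1$.
\end{madeflemma}

\begin{proof}
Axiom \ref{P1} holds because $\sigma$ preserves order and rank and $u+1$ covers $\sigma(u)$. For the index $c$, axiom \ref{P2} follows from \eqref{eqkey}, whose right-hand side persists when $Y$ grows.

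Now let $j\in J$ and $S\subset T\subset J\setminus j$. The hypothesis of \ref{P2} for $h\Phi$, at $Sc$ or at $S$, implies $\Phi(Sj)=\Phi(S)\vee X$. This is clear at $Sc$, and at $S$ it is Lemma \ref{lemmasigma}(b), which also gives $X\leq G$. Hence $\Phi(Tj)=\Phi(T)\vee X$. Adding $1$ yields the conclusion at $Tc$. The conclusion at $T$ is required only when the hypothesis is made at $S$, and then it follows by applying $\sigma$.

The construction respects the sign rule, and a set which splits $\Phi$ splits $h\Phi$ because $\sigma$ commutes with $u\mapsto u+1$. Finally $h\Phi(Jc)=\Phi(J)+1$, so $h\Phi$ lies in $\MD_{\leq G'}$ and has degree one less than $\Phi$.
\end{proof}

\begin{prop}\label{prophom}
The map $p\coloneqq\Id-\dd h-h\dd$ sends $\MD_{\leq G'}$ into
\begin{equation}\label{eqsub}
\MD_{\leq G}+\sum_{a\in D}a\bullet\MD_{\leq G}.
\end{equation}
Moreover, an element $z_0+\sum_{a\in D}a\bullet z_a$ with $z_0,z_a\in\MD_{\leq G}$ vanishes only if $z_0$ and all the $z_a$ do.
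\end{prop}

\begin{proof}
If $\phi(J)\leq G$ then $\{c\}$ splits $h\Phi$. So $h$ vanishes on the subcomplex $\MD_{\leq G}$, and $p$ is the identity there.

Let $\Phi$ be a non-split profile with $\phi(J)\leq G'$ and $\phi(J)\nleq G$. Then $h\Phi$ has no bridge. Indeed, the first coordinates of $h\Phi(Jc)$, of $h\Phi(J)$ and of each $h\Phi(Jc\setminus j)$ for $j\in J$ all equal $q(J)+1$, the last because $\Phi$ has no bridge. Looking at the values of $h\Phi$ on singletons, we find three kinds of contractible indices, whose contractions we compute by \eqref{eqops}.
\begin{itemize}
\item The index $c$. We have $(h\Phi)/c=\Phi$.
\item The indices $j$ with $q(j)=1$, which are the contractible indices of $\Phi$. We have $(h\Phi)/j=h(\Phi/j)$, as both sides send $S$ to $\sigma\Phi(Sj)-1$ and $Sc$ to $\Phi(Sj)$.
\item The indices $j$ with $\Phi(j)=(0,a)$ for some $a\in D$. Let $\Phi_j$ be the restriction of $(h\Phi)/j$ to the subsets of $J\setminus j$. It is a profile, given by $\Phi_j(S)=\sigma\Phi(Sj)-1$, and it lies in $\MD_{\leq G}$. Since $a\leq\phi(Sj)$, equation \eqref{eqkey} gives $((h\Phi)/j)(Sc)=\Phi(Sj)=\Phi_j(S)\vee a$. Thus $(h\Phi)/j=a\bullet\Phi_j$.
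\end{itemize}
As $c$ comes first, the index $j$ carries the sign $(-1)^j$ in $\dd h\Phi$. The terms of the second kind therefore add up to $-h\dd\Phi$, and we are left with
\begin{equation}\label{eqp}
p(\Phi)=\sum_{j\,:\,\phi(j)\in D}(-1)^{j-1}\,\phi(j)\bullet\Phi_j.
\end{equation}
This proves the first claim.

For the second, let $a\in D$ and put $\partial_a\Phi\coloneqq\sum_{j\,:\,\phi(j)=a}(-1)^{j-1}\Phi_{|J\setminus j}$. This is well defined on $\MD(\L)$: it respects the sign rule, and a set splitting $\Phi$ contains no such $j$, so it splits each restriction. Applying $\partial_a$ to $z_0+\sum_{b\in D}b\bullet z_b$ returns $z_a$, and the claim follows.
\end{proof}

\begin{ex}
Let $a,b\in D$ be distinct and let $g$ be the atom $(a\vee b)\wedge G$. The cone of the word $ab$ is a trident as in Example \ref{extrident}, and \eqref{eqp} reads $p(ab)=ag-bg$. This is the Orlik--Solomon relation of the circuit $\{a,b,g\}$.
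\end{ex}

\begin{proof}[Proof of Theorem \ref{theoqiso}]
Let $\zero=G_0<\cdots<G_n=\un$ be a maximal chain of modular elements, and let $D_i$ be the set of atoms below $G_i$ and not below $G_{i-1}$. Call a word $a_1\cdots a_s$ \textit{standard} if $a_1\in D_{i_1},\ldots,a_s\in D_{i_s}$ with $i_1>\cdots>i_s$. We show by induction on $i$ that every cocycle $z\in\MD_{\leq G_i}$ is cohomologous to a linear combination of standard words with letters below $G_i$.

A profile with $\phi(J)=\zero$ is split by $J$ unless $J$ is empty. So $\MD_{\leq G_0}$ is spanned by the empty word, which settles the case $i=0$. For $i\geq1$ we apply Proposition \ref{prophom} with $G=G_{i-1}$ and $G'=G_i$, and obtain
\[
z-\dd hz=z_0+\sum_{a\in D_i}a\bullet z_a\qquad\text{with }z_0,z_a\in\MD_{\leq G_{i-1}}.
\]
Taking differentials gives $\dd z_0-\sum_a a\bullet\dd z_a=0$, so $z_0$ and the $z_a$ are cocycles by the second claim of that proposition. The induction hypothesis applies to them, and multiplication by $a$ preserves coboundaries by \eqref{eqleibniz}. This completes the induction. In particular the standard words span the cohomology of $\MD(\L)$.

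Order the atoms so that $D_1<\cdots<D_n$. If $D_i$ is the last block met by a circuit $C$, then $|C\cap D_i|\geq2$, for a lone element would lie below the join of the others and hence below $G_{i-1}$. As $|C|\geq3$, the broken circuit $C\setminus\min C$ also has two elements in $D_i$. So standard words contain no broken circuit, and by Theorem \ref{theonbc} their images in $\OS(\L)$ are linearly independent. Hence $\I_{\L}$ is injective in cohomology. It is also surjective, since every monomial is the image of a word.
\end{proof}

\begin{rmq}
The homotopy gives a little more. If $\Psi$ is a profile in $\MD_{\leq G}$ and $a\in D$, then $\sigma(\Psi(S)\vee a)=\Psi(S)+1$ by \eqref{eqmod}. Thus $h(a\bullet\Psi)$ is fixed by the transposition of its first two indices, and vanishes. It follows that $p$ is a projection onto the subcomplex \eqref{eqsub}. Besides, Proposition \ref{propprof} identifies $\MD_{\leq G}$ with $\MD([\zero,G])$ when $G\neq\zero$. So for any geometric lattice $\L$ with a modular coatom $G\neq\zero$, supersolvable or not, $h$ is an explicit deformation retraction of the complex $\MD(\L)$ onto $(\Q\oplus\Q^{D}[-1])\otimes\MD([\zero,G])$.
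\end{rmq}

\begin{thebibliography}{BBZ26}

\bibitem[Arn69]{Arnold}
V.~I. Arnold.
The cohomology ring of the colored braid group.
\textit{Math. Notes}, 5:138--140, 1969.

\bibitem[BBZ26]{BBZ}
J.~Bruce, J.~Bucciarelli, and B.~Zacovic.
Explorations of matroid complexes.
arXiv:2605.24695, 2026.

\bibitem[Bj\"o92]{Bjorner}
A.~Bj\"orner.
The homology and shellability of matroids and geometric lattices.
In \textit{Matroid Applications}, pages 226--283. Cambridge University Press, 1992.

\bibitem[Bry75]{Brylawski}
T.~Brylawski.
Modular constructions for combinatorial geometries.
\textit{Trans. Amer. Math. Soc.}, 203:1--44, 1975.

\bibitem[BW23]{BW}
D.~I. Bernstein and Z.~Walsh.
Matroid lifts and representability.
arXiv:2306.12543, 2023.

\bibitem[Cor25]{Coron}
B.~Coron.
Matroid complexes and Orlik--Solomon algebras.
arXiv:2506.15048, 2025.

\bibitem[KL25]{KL}
A.~Khoroshkin and D.~Lyskov.
Graphical configuration spaces, contractads and formality.
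arXiv:2509.21255, 2025.

\bibitem[Kon99]{Kontsevich}
M.~Kontsevich.
Operads and motives in deformation quantization.
\textit{Lett. Math. Phys.}, 48:35--72, 1999.

\bibitem[LV14]{LV}
P.~Lambrechts and I.~Voli\'c.
Formality of the little $N$-disks operad.
\textit{Mem. Amer. Math. Soc.}, 230(1079), 2014.

\bibitem[OS80]{OS}
P.~Orlik and L.~Solomon.
Combinatorics and topology of complements of hyperplanes.
\textit{Invent. Math.}, 56:167--189, 1980.

\bibitem[Oxl11]{Oxley}
J.~Oxley.
\textit{Matroid Theory}.
Oxford University Press, second edition, 2011.

\bibitem[Sta71]{Stanley71}
R.~P. Stanley.
Modular elements of geometric lattices.
\textit{Algebra Universalis}, 1:214--217, 1971.

\bibitem[Sta72]{Stanley72}
R.~P. Stanley.
Supersolvable lattices.
\textit{Algebra Universalis}, 2:197--217, 1972.

\bibitem[Wal21]{Walsh}
Z.~Walsh.
A new matroid lift construction and an application to group-labeled graphs.
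arXiv:2104.08257, 2021.

\end{thebibliography}

\end{document}
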